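# The Classical Decision Problem with Transitive Relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the relational prefix-vocabulary classes of first-order logic in which one or more binary predicates must denote transitive relations. Apart from essentially finite additions, only the Bernays–Schönfinkel–Ramsey class $\exists^*\forall^*$ and the Ackermann class $\exists^*\forall\exists^*$ remain decidable. Every other class is a conservative reduction class. The classification is the same for satisfiability and finite satisfiability, with and without equality, and for one transitive relation as for several. In particular, the equality-free Gödel class is undecidable even when a single transitive relation is its only symbol. With unary predicates, the prefixes $\forall\forall\exists$ and $\forall\exists\forall$ are undecidable already over partial orders of bounded height.

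## 1. Introduction

A *prefix class* is a fragment of first-order logic obtained by restricting the sequence of quantifiers in prenex sentences and, possibly, the available predicates. Here are sentences with prefixes $\forall\forall\exists$ and $\forall\exists\forall$:

> Any two species have a common ancestor
> $\forall x\forall y\exists z\,(\mathrm{species}(x)\wedge\mathrm{species}(y)\to\mathrm{anc}(z,x)\wedge\mathrm{anc}(z,y))$
>
> Every task has an indivisible subtask
> $\forall x\exists u\forall y\,(\mathrm{task}(x)\to\mathrm{sub}(u,x)\wedge\neg\mathrm{sub}(y,u))$.

The *classical decision problem* asks which prefix classes have a decidable satisfiability problem. Its solution took some sixty years and is presented in [2]. Consider relational vocabularies with a non-unary predicate, and set aside essentially finite classes. Without equality, the maximal decidable classes are the Bernays–Schönfinkel–Ramsey class $\exists^*\forall^*$ and the Gödel class $\exists^*\forall\forall\exists^*$. With equality, the second shrinks to the Ackermann class $\exists^*\forall\exists^*$. That last step is Goldfarb's theorem [5].

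The binary relations in both examples are naturally transitive. The transitivity axiom has three universal quantifiers, however, so conjoining it takes us out of the Gödel and Ackermann classes. Most other decidable fragments share this difficulty, and it is usual to impose transitivity semantically on certain distinguished predicates. The effect depends delicately on their number and use.

The two-variable fragment is undecidable with two transitive relations [9, 10]. With one, finite satisfiability was shown decidable by Pratt-Hartmann [12], and satisfiability very recently by Michaliszyn [11]. Pratt-Hartmann and Tendera [13] proved that the fluted fragment is decidable with one transitive relation and equality, and undecidable with two and equality, or with three. The guarded fragment tolerates any number of transitive relations if they occur only in guards [14], and the unary negation fragment tolerates them unconditionally [3]. Closest to our subject, Fiuk [4] showed that Maslov's class K, which contains the Gödel class, stays decidable with one *equivalence* relation, while some neighbouring extensions are undecidable.

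This paper solves the classical decision problem for relational vocabularies with transitive predicates (Theorem 21). The answer is that *one transitive relation, without equality, is exactly as harmful as an arbitrary binary relation with equality*. The positive half is easy or follows from [3]. The work lies in the eight minimal undecidable classes of Table 1. The classical reductions do not apply to them, since those reductions make free use of a non-transitive relation. We know of no earlier treatment of these eight classes.

| Prefix | Other predicates | One arbitrary binary relation [2] | One transitive relation, no equality |
|---|---|---|---|
| $\forall\forall\exists$ | unary | undecidable only with $=$ | undecidable, **Theorem 9** |
| $\forall\exists\forall$ | unary | undecidable | undecidable, **Theorem 15** |
| $\exists^*\forall\forall\exists$, $\ \forall\forall\exists^*$ | none | undecidable only with $=$ | undecidable, **Theorem 20** |
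| $\forall^*\exists$, $\ \exists^*\forall\exists\forall$, $\ \forall\exists^*\forall$, $\ \forall\exists\forall^*$ | none | undecidable | undecidable, **Theorem 20** |

*Table 1. The minimal undecidable classes.*

Theorem 9 marks a limit for [11, 12]. The Scott normal form of an equality-free two-variable sentence lies in the Gödel class, and decidability is lost as soon as a witness may depend on two elements rather than one. The proof uses the non-edges of a partial order to close it into a cycle, so that an order of height five carries a grid of any size.

For Theorem 15 we adapt two ideas of Aanderaa and Lewis [1] (see also [7]): comparing a word with all its shifts, and using such comparisons to force a hierarchy of last non-zero digits. We combine these with Kari's theorem on hyperbolic tilings [8]. The elimination of unary predicates in Section 5 follows the general pattern of the classical reductions [2, 5], with codings that respect transitivity.

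## 2. Preliminaries

A *vocabulary* $\sigma$ is a finite, or effectively given infinite, set of predicates of positive arity. Some binary predicates are *distinguished*, and there is always at least one of these, written $T$. Every structure interprets the distinguished predicates as transitive relations.

A *prefix set* is a set $\Pi\subseteq\{\forall,\exists\}^*$ closed under subsequences. An expression such as $\forall\exists^*\forall$ denotes the least prefix set containing the words it describes. We write $[\Pi,\sigma]$ for the equality-free prenex $\sigma$-sentences with prefix in $\Pi$, and $[\Pi,\sigma]_=$ if equality is allowed. A prefix is *tame* if it belongs to $\exists^*\forall^*$ or $\exists^*\forall\exists^*$, and *wild* otherwise. Thus a prefix is wild exactly when it has $\forall\forall\exists$ or $\forall\exists\forall$ as a subsequence.

A class $X$ is a *conservative reduction class* if some computable map from first-order sentences into $X$ preserves and reflects both satisfiability and finite satisfiability. In that case $\mathit{Sat}(X)$ is $\Pi^0_1$-complete and $\mathit{FinSat}(X)$ is $\Sigma^0_1$-complete.

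### 2.1. Tiling systems

A *tiling system* consists of a finite set $\mathcal C$ of tiles and relations $H,V\subseteq\mathcal C^2$. A *tiling* is a map $f:\mathbb N^2\to\mathcal C$ with $(f(X,Y),f(X+1,Y))\in H$ and $(f(X,Y),f(X,Y+1))\in V$ everywhere. It is *periodic* if it factors through $\mathbb Z_m^2$ for some $m$. By compactness, a tiling exists if arbitrarily large squares can be tiled.

A *tiling reduction* to a class $X$ is a computable map $\mathcal C\mapsto\varphi\in X$ such that:

- **(R1)** if $\mathcal C$ has a periodic tiling, then $\varphi$ has a finite model;
- **(R2)** if $\varphi$ has a model, then $\mathcal C$ has a tiling.

The following criterion rests on work of Berger, Gurevich and Koryakov [2, Sec. 3.1]. It applies in our setting because transitivity axioms can be conjoined to the sentences of $X$.

**Proposition 1.** *A decidable set of sentences admitting a tiling reduction is a conservative reduction class.*

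A *hyperbolic system of degree $p$* consists of a finite set $\mathcal D$ and relations $H'\subseteq\mathcal D^2$ and $Q\subseteq\mathcal D^{p+1}$. A tiling for it is a map $\tau:\mathbb N\times\mathbb Z\to\mathcal D$ such that, for all $\ell$ and $j$,
$$(\tau(\ell,j),\tau(\ell,j+1))\in H',\qquad(\tau(\ell+1,j),\tau(\ell,pj),\dots,\tau(\ell,pj+p-1))\in Q .$$
For $p=2$ this is, by compactness, the problem of tiling the hyperbolic plane with Wang pentagons. Kari [8] many-one reduces Turing machine immortality to that problem, and immortality is $\Pi^0_1$-hard by Hooper's construction [6]. We pass to degree 8 by merging a tile, its two children and its four grandchildren into one tile. Since the existence of an ordinary tiling is a $\Pi^0_1$ property, we obtain:

**Proposition 2.** *From a tiling system $\mathcal C$ one can compute a hyperbolic system $\mathcal D$ of degree 8 that has a tiling if and only if $\mathcal C$ does.*

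### 2.2. Coloured sentences

A *coloured sentence* is an equality-free prenex sentence over $T$ and unary predicates $P_1,\dots,P_K$, called *colours*. Its matrix tacitly asserts that a universally quantified variable has exactly one colour. A model is *layered* if, whenever $T(a,b)$, the colour of $a$ has a smaller index than the colour of $b$. In a layered model $T$ is a strict partial order. Its *height* is the largest number of elements in a chain.

## 3. The decidability of the tame classes

Tame classes may lack the finite model property: $\forall x\exists y\,(T(x,y)\wedge\neg T(x,x))$ has only infinite models. We therefore treat the two satisfiability problems separately.

**Lemma 3.** *$\mathit{Sat}([\exists^*\forall\exists^*,\sigma]_=)$ is decidable.*

*Proof.* Consider $\exists\bar z\forall x\exists y_1\dots y_k\,\psi$, with $\bar z$ non-empty. Guess a structure $\mathfrak D$, for the predicates of $\psi$, whose domain $D$ consists of the values of $\bar z$. The *type* of an element $a$ in an extension of $\mathfrak D$ is the isomorphism type over $D$ of the substructure on $D\cup\{a\}$, with $a$ marked.

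Call a set $S$ of types *closed* if it contains the types of the elements of $D$, and each of its members is the type of an element $a$ in an extension $\mathfrak W$ of $\mathfrak D$ such that:

- $\mathfrak W$ has at most $|D|+k+1$ elements;
- $\mathfrak W\models\exists\bar y\,\psi[a]$;
- all elements of $\mathfrak W$ have types in $S$.

The existence of a closed set is decidable, and the types realized in a model form one.

Conversely, given a closed set, start with $\mathfrak D$ and process every element $a$ in turn. Attach a fresh copy of the appropriate $\mathfrak W$ along $D\cup\{a\}$, and close the distinguished relations transitively. If two transitive relations agree on the intersection of their underlying sets, then closing their union adds no pair within either set. So each step yields a common extension of $\mathfrak W$ and the previous structure. The union of the resulting chain is a model. ∎

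The *unary negation fragment* consists of the formulas built from atoms and equalities by $\wedge$, $\vee$, $\exists$, and negation of formulas with at most one free variable. Danielski and Kieroński [3] proved that its finite satisfiability problem is decidable in the presence of constants and any number of transitive relations.

**Lemma 4.** *$\mathit{FinSat}([\exists^*\forall\exists^*,\sigma]_=)$ is decidable.*

*Proof.* Replace the leading existential variables by constants and put the matrix in negation normal form. Replace each literal $\neg P(\bar v)$ by $\tilde P(\bar v)$, for a fresh undistinguished $\tilde P$, and add $\neg\exists\bar v\,(P(\bar v)\wedge\tilde P(\bar v))$. Replace each literal $v\neq v'$ by $E(v,v')$, for a fresh undistinguished $E$, and add $\neg\exists v\,E(v,v)$. The matrix $\psi^+$ is now positive, so $\neg\exists x\neg\exists\bar y\,\psi^+$ and the added sentences lie in the unary negation fragment. Their conjunction is satisfiable over the same domains as the original sentence. ∎

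A sentence with prefix in $\exists^*\forall^*$ remains true in any substructure containing its existential witnesses, so it has a small model if it has any. Hence:

**Theorem 5.** *For every $\sigma$, satisfiability and finite satisfiability are decidable for sentences with tame prefix, with equality allowed.*

## 4. One transitive relation with unary predicates

### 4.1. The case of ∀∀∃

One might try to use the product order on the grid, colour each point by its coordinates modulo a constant, and demand that every square be completed. This fails because transitivity relates distant points whose colours make them look like neighbours. We instead wind the grid repeatedly through five layers. Where it passes from the top layers back to the bottom, its edges are represented by *non-edges* of $T$.

Fix a tiling system. The colours are triples $(i,j,C)\in\mathbb Z_5\times\mathbb Z_5\times\mathcal C$. An element $a$ of this colour has *address* $(i,j)$, *tile* $C$, and *grade* $g(a)\in\{0,\dots,4\}$ congruent to $i+j$. We number the colours in order of grade.

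Let $x\Rightarrow y$ be the quantifier-free formula stating that $g(y)-g(x)\equiv 1$ or $2\pmod 5$ and
$$\big(g(x)<g(y)\wedge T(x,y)\big)\ \vee\ \big(g(y)<g(x)\wedge\neg T(y,x)\big).$$

**Lemma 6.** *In any coloured structure, if $a\Rightarrow b\Rightarrow c$ and both steps raise the grade by 1 modulo 5, then $a\Rightarrow c$.*

*Proof.* If $g(a)\le2$, this is transitivity. If $g(a)=3$, we have $T(a,b)$ and $\neg T(c,b)$, whence $\neg T(c,a)$. If $g(a)=4$, we have $\neg T(b,a)$ and $T(b,c)$, whence again $\neg T(c,a)$. ∎

Let $h(x,y)$, $v(x,y)$ and $d(x,y)$ state that $x\Rightarrow y$ and that the address of $y$ minus the address of $x$ is $(1,0)$, $(0,1)$ and $(1,1)$, respectively. Let $\varphi$ be the coloured sentence $\forall x\forall y\exists z\,\psi$, where $\psi$ is the conjunction of:

$$h(x,y)\to(\text{the tiles of }x,y\text{ form a pair in }H),\tag{1}$$
$$v(x,y)\to(\text{the tiles of }x,y\text{ form a pair in }V),\tag{2}$$
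$$(x\text{ and }y\text{ have the same address})\to h(x,z),\tag{3}$$
$$h(x,y)\to v(x,z),\tag{4}$$
$$d(x,y)\to h(x,z)\wedge v(z,y).\tag{5}$$

**Lemma 7.** *If $\varphi$ has a model, then $\mathcal C$ has a tiling.*

*Proof.* By (3) and (4), every element has an $h$-successor and a $v$-successor. Fix $n$. Choose $a_{0,0},\dots,a_{0,n}$ linked by $v$, and then $a_{0,n},\dots,a_{n,n}$ linked by $h$. We fill in the rest of the square column by column, each from top to bottom.

Suppose $v(a_{X,Y},a_{X,Y+1})$ and $h(a_{X,Y+1},a_{X+1,Y+1})$. By Lemma 6, $d(a_{X,Y},a_{X+1,Y+1})$. So (5) supplies $a_{X+1,Y}$ with $h(a_{X,Y},a_{X+1,Y})$ and $v(a_{X+1,Y},a_{X+1,Y+1})$. By (1) and (2), the tiles of the elements $a_{X,Y}$ tile the square. ∎

**Lemma 8.** *If $\mathcal C$ has a periodic tiling, then $\varphi$ has a finite layered model of height at most 5.*

*Proof.* Let $f$ have period $m$, where we may assume $5\mid m$ and $m\ge10$. The domain is $\mathbb Z_m^2$, and $(X,Y)$ has colour $(X\bmod5,\,Y\bmod5,\,f(X,Y))$. Write $a\leadsto b$ if $b-a$ is one of $(1,0),(0,1),(2,0),(1,1),(0,2)$. Declare $T(a,b)$ if either

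- $g(b)-g(a)\in\{1,2\}$ and $a\leadsto b$, or
- $g(b)-g(a)\in\{3,4\}$ and not $b\leadsto a$,

where the differences are taken in $\mathbb Z$.

To check transitivity, suppose $T(a,b)$ and $T(b,c)$. Put $r=g(b)-g(a)$ and $s=g(c)-g(b)$, so that $r+s\le4$. If $r=s=1$, then $a\leadsto c$ and we are done. Otherwise $r+s\ge3$, and we must refute $c\leadsto a$. Assume it holds.

- If $r,s\le2$, then $a\leadsto b\leadsto c\leadsto a$. The three steps add up to a non-negative vector with coordinate sum 5, which is not zero in $\mathbb Z_m^2$.
- If $(r,s)=(3,1)$, then $b\leadsto c\leadsto a$ by unit steps. So $b\leadsto a$, contrary to $T(a,b)$.
- If $(r,s)=(1,3)$, then $c\leadsto a\leadsto b$ by unit steps. So $c\leadsto b$, contrary to $T(b,c)$.

Thus $T$ is transitive, and it strictly increases the grade. By construction, $\Rightarrow$ coincides with $\leadsto$. Hence $h$, $v$ and $d$ are the translations by $(1,0)$, $(0,1)$ and $(1,1)$. The antecedents of (3)–(5) are mutually exclusive, and in each case the required $z$ exists. ∎

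With Proposition 1, these lemmas give:

**Theorem 9.** *The equality-free $\forall\forall\exists$-sentences over unary predicates and one transitive relation form a conservative reduction class.*

### 4.2. The case of ∀∃∀: sampling systems

A $\forall\exists\forall$-sentence generates just one sequence of elements, and transitivity leaves little room for information on its pairs. We show that there is enough room to compare a word with all its shifts.

A *pattern* over a finite alphabet $\Sigma$ is a regular expression
$$A_0N^*A_1N^*\cdots N^*A_r\qquad(r\ge0;\ N,A_0,\dots,A_r\subseteq\Sigma^2).$$
A *sampling system* is a non-empty finite set of patterns. An infinite word $w$ over $\Sigma$ is a *solution* if, for all positions $n$ and $m$, no prefix of
$$(w_n,w_m)(w_{n+1},w_{m+1})\cdots$$
matches a pattern. We allow both one-way and two-way infinite words. A one-way solution yields a two-way solution as a limit of its shifts. Note that any factor can be forbidden in $w$ by a pattern with $N=\emptyset$ that constrains only first components.

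**Lemma 10.** *From a sampling system one can compute a coloured $\forall\exists\forall$-sentence $\varphi$ with the following properties. If $\varphi$ has a model, the system has a solution. If the system has a periodic solution, $\varphi$ has a finite layered model of height at most 3.*

*Proof.* A pattern $A_0N^*\cdots A_r$ has *states* $0,\dots,r$, of which the first is *initial* and the last *final*. Renumber the states of all the patterns as $0,\dots,s-1$, keeping those of each pattern consecutive and in order. Write $A_q$ and $N_q$ for the sets associated with state $q$. Put
$$k=18s,\qquad\delta_q=8s-2q-1 .$$
The numbers $\delta_q$ and $\delta_q+1$ are all distinct and lie in the interval $(6s,8s]$.

A colour consists of a *phase* in $\{0,\dots,k-1\}$ and a *letter* in $\Sigma$. Colours are numbered in order of phase. We use the following abbreviations:

- $\delta(x,y)$ is the phase of $y$ minus that of $x$, modulo $k$;
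- $c(x,y)$ is the pair of letters of $x$ and $y$;
- $B(x,y)$ is $T(x,y)\vee T(y,x)$;
- $(x,y)$ is a *$q$-gate* if $x$ has phase 0 and $\delta(x,y)=\delta_q$.

Writing $x'$ for the existential witness of $x$, the sentence $\varphi$ asserts the following for all $x$, $y$ and $q$.

- **(S1)** The phase of $x'$ is that of $x$ plus 1 modulo $k$. Their letters agree unless $x'$ has phase 0.
- **(S2)** If $q$ is initial and $(x,y)$ is a $q$-gate, then $B(x,y)$.
- **(S3)** If $\delta(x,y)=\delta_q$ and $B(x,y)$, then $B(x,y')$, provided that $(x,y)$ is not a gate or $c(x,y)\in N_q$.
- **(S4)** If $\delta(x,y)=\delta_q+1$ and $B(x,y)$, then $B(x',y)$.
- **(S5)** If $(x,y)$ is a $q$-gate, $B(x,y)$ and $c(x,y)\in A_q$, then $q$ is not final and $B(x',y)$.

After exchanging $x$ and $y$ in (S3), only $x'$ is mentioned. So $\varphi$ has prefix $\forall\exists\forall$.

Consider a sequence $e_0,e_1,\dots$ with $e_{t+1}=e_t'$ that obeys (S1) and starts in phase 0. Let $w_n$ be the letter of $e_{kn}$. The $q$-gates of this sequence are the pairs $G_q(n,m)=(e_{kn},e_{km+\delta_q})$, and they carry the letters $(w_n,w_m)$.

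From a pair that is not a gate, at most one of the implications leads onward, and it does so unconditionally. Between gates, (S3) and (S4) simply alternate, advancing $y$ and $x$ in turn. From the gate $G_q(n,m)$ there are two ways to continue:

- if $(w_n,w_m)\in N_q$, then (S3) starts a chain of implications whose next gate is $G_q(n+1,m+1)$;
- if $(w_n,w_m)\in A_q$ and $q$ is not final, then (S5) leads to a pair with $\delta=\delta_q-1=\delta_{q+1}+1$, and the next gate is $G_{q+1}(n+1,m+1)$.

Hence the implications lead from an instance of (S2) to a violation of (S5) exactly when $w$ fails to be a solution. Every model of $\varphi$ contains such a sequence, and so yields a solution.

Conversely, let $w$ be a solution of period $p$. Take the domain $\mathbb Z_{kp}$, with $a'=a+1$, and give $kn+i$ the phase $i$ and the letter $w_n$. Let $E$ be the set of ordered pairs reached from the instances of (S2) by the implications. By the preceding analysis, $E$ satisfies (S2)–(S5) in place of $B$. All its pairs have $\delta\in(6s,8s]$.

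Let $j\in\mathbb Z$ be the phase of $b$ minus that of $a$. Declare $T(a,b)$ if either

- $j\ge12s$, or
- $6s<j<12s$, and $(a,b)\in E$ or $(b,a)\in E$.

Every $T$-step raises the phase by more than $6s=k/3$. So $T$ is transitive and has height at most 3.

Finally, suppose $\delta(a,b)\in(6s,8s]$. Then the phases of $a$ and $b$ differ by an amount strictly between $6s$ and $12s$, and $(b,a)\notin E$. So $B(a,b)$ holds if and only if $(a,b)\in E$. These are the only pairs on which (S2)–(S5) consult $B$. ∎

### 4.3. The case of ∀∃∀: encoding tilings

A sampling system cannot directly demand that a starting marker occur. We therefore run two constructions side by side. The first forces a hyperbolic tiling in the absence of markers. The second checks an ordinary tiling if markers keep occurring.

Fix a hyperbolic system $\mathcal D$ of degree 8. The alphabet $\Gamma$ has letters $1,3,4,5,6$ and $(2,D)$ for $D\in\mathcal D$. Each letter thus has a *digit*, and those with digit 2 also have a tile. For $8\nmid n$, let $\rho(n)$ be $1,2,3,4,5,6,1$ according as $n\equiv1,2,\dots,7\pmod 8$. Consider two conditions on a word $u$:

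- **(G1)** for $8\nmid n$, both $u_n$ and $u_{8n}$ have digit $\rho(n)$;
- **(G2)** if $t_j$ is the tile of $u_{8j+2}$ and $t'_j$ that of $u_{8(8j+2)}$, then $(t_j,t_{j+1})\in H'$ and $(t'_j,t_{8j},\dots,t_{8j+7})\in Q$.

A two-way infinite word is *good* if some shift $u$ of it satisfies both conditions. Its *derived word* is then $(\partial u)_n=u_{8n}$. A finite word is *legal* if it can be placed on an interval of $\mathbb Z$ so as to satisfy all instances of (G1) and (G2) that lie within that interval.

**Lemma 11.** *A two-way infinite word is good if all its factors of length 73 are legal.*

*Proof.* Under (G1), the positions divisible by 8 are flanked by the digit 1. So the digits $2,3$ occur consecutively only at residues $2,3$ modulo 8. Nine consecutive letters therefore determine the placement modulo 8. Applying the same argument to the multiples of 8, we see that 72 consecutive letters determine it modulo 64. Hence the placements of successive factors of length 73 agree. Each instance of (G1) or (G2) lies within one of these factors. ∎

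A pair in $\Gamma^2$ is *visible* if its two digits differ. The *visible part* of a word over $\Gamma^2$ is obtained by deleting all other pairs. A *frame* is a word of six pairs with digits
$$(1,2)(2,3)(3,4)(4,5)(5,6)(6,1).$$
A *gap* is one of the words $\varepsilon$, $(1,a)$, $(b,1)$, $(1,a)(b,1)$, where $a,b\in\Gamma\setminus\{1\}$. Its *value* is $b$ if $b$ is present, and 1 otherwise.

**Lemma 12.** *Let $u$ satisfy (G1), let $8\nmid e$, and let $U$ be the visible part of the word $n\mapsto(u_n,u_{n+e})$. If $U$ contains a frame, then $e\equiv1\pmod8$. If $e\equiv1\pmod8$, the frames of $U$ are exactly the blocks at positions $8j+1,\dots,8j+6$. Successive frames are then separated by gaps whose values are successive letters of $\partial u$.*

*Proof.* Call $n$ *regular* if neither $n$ nor $n+e$ is divisible by 8. Six of the eight residues are regular, and at most one of these is invisible. The first and last of any three irregular positions are at least 8 apart, so a visible regular position lies between them. Hence, in any frame, one of the pairs with digits $(2,3)$, $(3,4)$, $(4,5)$ is at a regular position. This forces $e\equiv1$.

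If $e\equiv1$, positions $8j+1,\dots,8j+6$ carry a frame. Positions $8j+7$ and $8j+8$ carry $(1,u_{8j+7+e})$ and $(u_{8j+8},1)$, which leave a gap of value $u_{8j+8}$. Both of these pairs contain the digit 1. So the digits $(2,3)$ occur only at residue 2, and there are no other frames. ∎

**Lemma 13.** *From $\mathcal D$ one can compute a sampling system $\mathcal S_0$ over $\Gamma$ that has a solution if and only if $\mathcal D$ has a tiling.*

*Proof.* The patterns of $\mathcal S_0$ forbid:

- **(a)** the illegal words of length 73, as factors of the solution;
- **(b)** the words $F_0g_1F_1\cdots g_{73}F_{73}$, as factors of the visible part of any compared pair of suffixes, where the $F_i$ are frames and the $g_i$ are gaps whose values spell an illegal word.

For each word in (b), the sets $A_i$ are the singletons of its pairs, and $N$ is the set of invisible pairs.

Let $w$ be a two-way solution. We claim that every $\partial^\ell w$ is good. For $\ell=0$ this follows from (a) and Lemma 11. Suppose $w,\dots,\partial^\ell w$ are good. Shift $w$ so that, for each $i\le\ell$, the word $\partial^iw$ is $n\mapsto w_{8^in}$ and satisfies (G1) and (G2).

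If $8^\ell\nmid n$, then $w_n$ and $w_{n+8^\ell}$ have the same digit. So comparing $w$ with its shift by $8^\ell$ gives the same visible part as comparing $\partial^\ell w$ with its shift by 1. By Lemma 12 and (b), all factors of $\partial^{\ell+1}w$ of length 73 are legal. Lemma 11 now proves the claim.

With this placement, (G2) says that the tiles of the letters $w_{8^i(8j+2)}$, for $i\le\ell$ and $j\in\mathbb Z$, form rows $0,\dots,\ell$ of a tiling. As $\ell$ is arbitrary, $\mathcal D$ has a tiling.

Conversely, let $\tau$ be a tiling. Write each $n\ge1$ as $8^\ell(8j+i)$ with $1\le i\le7$. Give $v_n$ the digit $\rho(i)$, and the tile $\tau(\ell,j)$ if $i=2$. Each word $\partial^\ell v$ satisfies (G1) and (G2) on the positive integers. In particular, $v$ avoids (a).

Now compare $v$ with its shift by $d$. If $d=0$, nothing is visible. Otherwise write $d=8^\ell e$ with $8\nmid e$. Positions not divisible by $8^\ell$ are invisible, so we are in effect comparing $\partial^\ell v$ with its shift by $e$. By Lemma 12, in any visible factor $F_0g_1\cdots g_{73}F_{73}$ the values of the gaps spell a factor of $\partial^{\ell+1}v$. That factor is legal, so $v$ avoids (b). ∎

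**Lemma 14.** *From a tiling system $\mathcal C$ one can compute a sampling system $\mathcal S$ with the following properties. If $\mathcal S$ has a solution, then $\mathcal C$ has a tiling. If $\mathcal C$ has a periodic tiling, then $\mathcal S$ has a periodic solution.*

*Proof.* Obtain $\mathcal D$ from Proposition 2 and $\mathcal S_0$ from Lemma 13. A letter of $\mathcal S$ has two tracks. The first holds a letter of $\Gamma$. The second holds a *tile* and a *head*, both in $\mathcal C$, and any of three marks $\mathsf{end}$, $\alpha$, $\beta$. Every letter marked $\alpha$ is also marked $\mathsf{end}$.

We include the patterns of $\mathcal S_0$, read on the first track, with all their sets restricted to pairs in which neither letter is marked $\alpha$. Further patterns impose the following.

- **(c)** Let consecutive letters have tiles $C,C'$ and heads $C_0,C_0'$. If the first is not marked $\mathsf{end}$, then $(C,C')\in H$ and $C_0'=C_0$. If it is, then $(C,C_0)\in H$ and $C'=C_0'$.
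- **(d)** Strictly between any two marks $\alpha$ there is a mark $\beta$.
- **(e)** If $w_n$ is marked $\alpha$ and $w_m$ is marked $\beta$, then for all $t>0$ the tiles of $w_{n+t}$ and $w_{m+t}$ form a pair in $V$, and these letters agree on the mark $\mathsf{end}$.

Condition (c) forbids factors of length two. Conditions (d) and (e) are each expressed by one pattern $A_0N^*A_1$.

Let $w$ be a one-way solution. If $\alpha$ occurs only finitely often, the first track of some suffix solves $\mathcal S_0$. Then $\mathcal D$ has a tiling, and hence so does $\mathcal C$.

Otherwise, by (d), there are $n<m$ with $w_n$ marked $\alpha$ and $w_m$ marked $\beta$. There are also infinitely many marks $\mathsf{end}$. Call the stretch following one such mark, up to and including the next, a *row*. Take a row whose preceding mark lies beyond $n$. By (e), its translates by multiples of $m-n$ are rows, each vertically compatible with the next. By (c), each row respects $H$ cyclically. Stacking these rows and repeating them horizontally gives a tiling.

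Now let $f$ be a tiling of period $m\ge2$. We define a word of period $m^2$. For $0\le X,Y<m$, position $X+mY$ has tile $f(X,Y)$ and head $f(0,Y)$, and is marked $\mathsf{end}$ just when $X=m-1$. In each period, only position $m-1$ is marked $\alpha$ and only position $2m-1$ is marked $\beta$. Conditions (c)–(e) then hold.

Since $\mathcal C$ has a tiling, $\mathcal S_0$ has a solution $v_1v_2\cdots$. Write $v_1\cdots v_{m^2}$ on the first track, starting just after each $\alpha$. An occurrence of one of the restricted patterns of $\mathcal S_0$ would compare two $\alpha$-free factors, and hence two factors of $v$. So there is no such occurrence. ∎

Lemmas 10 and 14 together form a tiling reduction. Thus:

**Theorem 15.** *The equality-free $\forall\exists\forall$-sentences over unary predicates and one transitive relation form a conservative reduction class.*

Both reductions satisfy (R2) for arbitrary transitive relations and (R1) with partial orders of bounded height. Height bounds are first-order, so Proposition 1 also gives:

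**Corollary 16.** *With unary predicates and without equality, satisfiability and finite satisfiability are undecidable for $\forall\forall\exists$-sentences over strict partial orders of height at most 5, and for $\forall\exists\forall$-sentences over strict partial orders of height at most 3.*

## 5. One transitive relation alone

We now remove the unary predicates. Write $r(x)$ for $T(x,x)$, write $x\prec y$ for $T(x,y)\wedge\neg T(y,x)$, and write $x\sim y$ for $T(x,y)\wedge T(y,x)$. The relation $\prec$ is transitive. Elements related by $\sim$ are called *equivalent*. They are reflexive, and no equality-free formula over $T$ distinguishes them.

### 5.1. Colours defined by parameters

Let $\varphi$ be one of the coloured sentences of Section 4, with matrix $\psi$ and colours $1,\dots,K$, where $K\ge2$. Suppose we are given mutually exclusive quantifier-free formulas $P_1(x),\dots,P_K(x)$ over $T$, possibly with parameters. Let $M(x)$ be their disjunction. Let $\psi^*$ result from $\psi$ by substituting these formulas for the colours and $\prec$ for $T$. According to the prefix of $\varphi$, let $\varphi^*$ be
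$$\forall x\forall y\exists z\,\big(M(x)\wedge M(y)\to M(z)\wedge\psi^*\big)$$
or
$$\forall x\exists u\forall y\,\big(M(x)\to M(u)\wedge(M(y)\to\psi^*)\big).$$

If $\varphi^*$ holds for fixed parameters and $M$ is non-empty, then $M$ carries a model of $\varphi$. This will give (R2). For (R1), we start from a finite layered model $\mathfrak A$ of $\varphi$, with domain $A$. Layering is what allows colours to be encoded without violating transitivity.

**Lemma 17.** *Over $\{T\}$, the classes $\exists^*\forall\forall\exists$, $\exists^*\forall\exists\forall$, $\forall\exists^*\forall$ and $\forall^*\exists$ admit tiling reductions.*

*Proof.* Let $\mathrm{Ch}(\bar c)$ say that $c_1,\dots,c_K$ are reflexive and $c_1\prec\dots\prec c_K$. Define
$$P_\kappa(x):=\neg r(x)\wedge T(c_\kappa,x)\wedge\bigwedge_{\lambda>\kappa}\neg T(c_\lambda,x).$$
Extend $\mathfrak A$ by a chain of $K$ new reflexive elements. Put its $\kappa$th member below exactly those $a\in A$ whose colour is at least $\kappa$. As $\mathfrak A$ is layered, the resulting structure $\mathfrak A^+$ is transitive. In it, only the new chain satisfies $\mathrm{Ch}$, and with these parameters the $P_\kappa$ define the original colours.

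For the first two classes, take $\exists\bar c\,\exists z_0\,(\mathrm{Ch}(\bar c)\wedge M(z_0)\wedge\varphi^*)$, with $\varphi$ of prefix $\forall\forall\exists$ or $\forall\exists\forall$.

For $\forall\exists^*\forall$, let $\varphi^*=\forall x\exists u\forall y\,\chi$ and take
$$\forall x\,\exists\bar c\,\exists z_0\exists u\,\forall y\,\Big(\mathrm{Ch}(\bar c)\wedge M(z_0)\wedge\big(r(y)\to\bigvee_\kappa y\sim c_\kappa\big)\wedge\chi\Big).$$
Every witness tuple $\bar c$ lists all the reflexive elements, up to equivalence, in increasing order. So all these tuples define the same colours, and $\varphi^*$ holds with any one of them as parameters.

For $\forall^*\exists$, let $\varphi$ have prefix $\forall\forall\exists$. Take the sentence with prefix $\forall\bar c\,\forall x\forall y\exists z$ asserting:

1. if $x$ and $y$ are reflexive, then $T(x,y)\vee T(y,x)$;
2. unless the $c_\kappa$ are reflexive and pairwise inequivalent, $z$ is reflexive and equivalent to none of them;
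3. if $\mathrm{Ch}(\bar c)$, then $M(z)$ and $M(x)\wedge M(y)\to\psi^*$.

In any model, repeated use of condition 2 produces $K$ inequivalent reflexive elements. By condition 1 they can be arranged to satisfy $\mathrm{Ch}$. Condition 3 then gives a model of $\varphi$.

All four sentences are true in $\mathfrak A^+$. For the last, note that conditions 2 and 3 never apply together, and that a tuple to which condition 2 applies omits a member of the chain. ∎

### 5.2. The case of ∀∀∃\*

Here the parameters are chosen afresh for each pair $x,y$, and we have no further universal quantifier with which to show that the choices agree. We make the first two parameters unique by playing existential statements off against each other through transitivity. The remaining parameters form a zigzag.

**Lemma 18.** *Over $\{T\}$, the class $\forall\forall\exists^*$ admits a tiling reduction.*

*Proof.* Let $\varphi^*=\forall x\forall y\exists z\,\chi$, for the colour formulas defined below, and put $L=2K-1$. The prefix of our sentence is $\forall x\forall y$, followed by existential quantifiers for $a,i,j,f_0,\dots,f_L,w_1,w_2,z_0,z$. Define
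$$U(x):=r(x)\wedge a\prec x,\qquad W(x):=r(x)\wedge\neg T(a,x),\qquad I(x):=\neg r(x)\wedge\neg T(a,x),$$
$$P_\kappa(x):=W(x)\wedge\neg T(x,f_2)\wedge T(x,f_{2\kappa-1})\wedge\bigwedge_{\lambda<\kappa}\neg T(x,f_{2\lambda-1}).$$
For $1\le\ell\le L$, let $Z_\ell(x)$ say that $U(x)$ holds, that $x$ is $T$-related to $f_{\ell-1}$ in some direction, and that $x$ is equivalent to none of $f_0,\dots,f_{\ell-1}$. The matrix is the conjunction of:

- **(A1)** $\neg r(x)\wedge\neg r(y)\to\neg T(x,y)$;
- **(A2)** $r(a)\wedge\neg r(i)\wedge T(a,i)$;
- **(A3)** $r(x)\wedge r(y)\wedge x\not\sim y\to\neg r(w_1)\wedge(T(w_1,x)\vee T(w_1,y))$;
- **(A4)** $I(x)\wedge W(y)\to T(x,y)$;
- **(A5)** $U(f_0)\wedge I(j)\wedge\neg T(j,f_0)$;
- **(A6)** $U(x)\wedge U(y)\wedge x\not\sim y\to W(w_2)\wedge(T(w_2,x)\vee T(w_2,y))$;
- **(A7)** $Z_\ell(f_\ell)\wedge(Z_\ell(x)\wedge Z_\ell(y)\to x\sim y)$, for $1\le\ell\le L$;
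- **(A8)** $M(z_0)\wedge\chi$.

Consider any model. Suppose two witnesses for $a$ were inequivalent. By (A3), one of them would have an irreflexive element below it. By (A2), it also has one above it, and transitivity contradicts (A1). So $a$ is unique up to equivalence, and $U$, $W$, $I$ are fixed sets.

Suppose next that two witnesses for $f_0$ were inequivalent. By (A6), one of them would lie above an element of $W$. By (A4) it would then lie above every element of $I$, contradicting (A5). So $f_0$ is unique up to equivalence. By (A7) and induction, so is each $f_\ell$. The colours therefore do not depend on $x$ and $y$, and (A8) gives a model of $\varphi$.

For (R1), make every element of $\mathfrak A$ reflexive. Add reflexive elements $a,o,f_0,\dots,f_L$ and irreflexive elements $i,j$. Then add the following edges and close transitively:

- from $a$ to $i$, and from $i$ to every $f_\ell$;
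- from $f_\ell$ to those of $f_{\ell-1},f_{\ell+1}$ that exist, for even $\ell$;
- from $j$ to $o$ and to every element of $A$;
- from $o$ to every $f_\ell$ with $\ell\ge1$;
- from $b\in A$ to $f_{2\kappa-1}$, whenever $\kappa$ is at least the colour of $b$.

Then $U=\{f_0,\dots,f_L\}$, $W=A\cup\{o\}$ and $I=\{j\}$, and $Z_\ell$ defines $\{f_\ell\}$. Every reflexive element other than $a$ lies above $i$ or $j$. Every element of $U$ other than $f_0$ lies above $o$, while $f_0$ does not lie above $j$. So (A1)–(A7) hold.

As $\mathfrak A$ is layered, the closure adds no edge from $A$ to any $f_\ell$. The element $o$ lies below $f_2$ and so receives no colour. Thus the $P_\kappa$ define the original colours on $A$, and (A8) holds. ∎

### 5.3. The case of ∀∃∀\*

For this prefix we argue directly. We first use an arbitrary relation, and then simulate it by a transitive one.

**Lemma 19.** *Over $\{T\}$, the class $\forall\exists\forall^*$ admits a tiling reduction.*

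*Proof. Step 1.* Let the tiles be $1,\dots,k-1$, and let $R$ be an undistinguished binary predicate. A *$j$-segment* is a tuple $(x_0,\dots,x_j)$ such that $R(x_{i+1},x_i)$ for all $i<j$, and $x_0$ is its only entry with an $R$-loop. Let $\theta=\forall x\exists u\forall\bar y\,(R(u,x)\wedge\theta_0)$, where $\theta_0$ asserts:

1. if $x$ is the last entry of a $j$-segment with $j\le k$, then $u$ has a loop if and only if $j=k$;
2. there are no loop-free $y_0,\dots,y_k$ with $R(y_{i+1},y_i)$ for all $i<k$;
3. for all $k$-segments $\bar v,\bar w$, exactly one tile $C$ satisfies $R(v_0,w_C)$, and we call it $t(\bar v,\bar w)$;
4. for all $k$-segments $\bar v,\bar v',\bar w$ with $R(v'_0,v_k)$, we have $(t(\bar v,\bar w),t(\bar v',\bar w))\in H$ and $(t(\bar w,\bar v),t(\bar w,\bar v'))\in V$.

In a model, iterate the witness function. By condition 2 we reach a loop. By condition 1, the sequence from then on divides into $k$-segments $\bar v^0,\bar v^1,\dots$. By conditions 3 and 4, $(X,Y)\mapsto t(\bar v^X,\bar v^Y)$ is a tiling.

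Conversely, let $f$ be a tiling of period $m$. Order $\mathbb Z_m\times\{0,\dots,k\}$ cyclically in lexicographic order, and take each element's successor as its witness. Let $R$ relate each element to its predecessor. Also relate each $(X,0)$ to itself and to all the elements $(Y,f(X,Y))$. A loop-free element is related only to its predecessor, so the $j$-segments are exactly the tuples $((X,0),\dots,(X,j))$. This is a finite model of $\theta$.

*Step 2.* Define four formulas, with indices taken modulo 4:
$$\gamma_0(x,y):=r(x)\wedge\neg r(y)\wedge x\prec y,\qquad\gamma_1(x,y):=\neg r(x)\wedge\neg r(y)\wedge y\prec x,$$
$$\gamma_2(x,y):=\neg r(x)\wedge r(y)\wedge x\prec y,\qquad\gamma_3(x,y):=r(x)\wedge r(y)\wedge y\prec x.$$
A *cell* is a tuple $(p_0,p_1,p_2,p_3)$ with $\gamma_i(p_i,p_{i+1})$ for $i<3$. For cells $\bar p$ and $\bar q$, read $R(\bar p,\bar q)$ as $p_0\prec q_3$. Our sentence says that every $x$ has a witness $u$ such that:

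- some $\gamma_i(x,u)$ holds;
- for all $y$ and $i$, $\gamma_i(y,x)$ implies $\gamma_{i+1}(x,u)$;
- $\theta_0$ holds whenever its variable $x$ is read as a cell ending in $x$, its variable $u$ as a cell beginning with $u$, and its variables $\bar y$ as arbitrary cells.

This is an equality-free $\forall\exists\forall^*$-sentence.

In any model, the steps of a sequence of witnesses cycle through $\gamma_0,\dots,\gamma_3$. After at most three steps the sequence divides into cells $\bar p^0,\bar p^1,\dots$. The $\gamma_3$-steps give $R(\bar p^{t+1},\bar p^t)$. So these cells form a model of $\theta$.

Conversely, let $\theta$ have a finite model with domain $B$ and witness function $s$. On $B\times\{0,1,2,3\}$, let $T$ consist of loops at all $(b,0)$ and $(b,3)$, together with the edges
$$(b,0)\to(b,1),\qquad(b,2)\to(b,1),\qquad(b,2)\to(b,3),$$
$$(b,0)\to(b',3)\quad\text{whenever }R(b,b').$$
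All these edges go from an even to an odd second coordinate, so $T$ is transitive. The formula $\gamma_i$ holds only of pairs with second coordinates $i$ and $i+1$. The cells are exactly the tuples $((b,0),\dots,(b,3))$, and they form a copy of the given model. Take $(b,i+1)$ as the witness for $(b,i)$ if $i<3$, and $(s(b),0)$ as the witness for $(b,3)$. Since $R(s(b),b)$, all the requirements hold. ∎

Lemmas 17–19 and Proposition 1 yield:

**Theorem 20.** *Without equality, and with one transitive relation as the only predicate, each of*
$$\exists^*\forall\forall\exists,\qquad\forall\forall\exists^*,\qquad\forall^*\exists,\qquad\exists^*\forall\exists\forall,\qquad\forall\exists^*\forall,\qquad\forall\exists\forall^*$$
*is a conservative reduction class.*

### 5.4. The classification

**Theorem 21.** *Let $\Pi$ be a prefix set, let $\sigma$ be a relational vocabulary with at least one transitive predicate, and let $X$ be $[\Pi,\sigma]$ or $[\Pi,\sigma]_=$. Then $\mathit{Sat}(X)$ and $\mathit{FinSat}(X)$ are both decidable if*

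1. *$\Pi\subseteq\exists^*\forall^*\cup\exists^*\forall\exists^*$, or*
2. *$\sigma$ is finite and only finitely many prefixes of $\Pi$ lie outside $\exists^*\forall^*\cup\exists^*\forall\exists^*$.*

*In every other case, $X$ is a conservative reduction class.*

*Proof.* Case 1 is Theorem 5. In case 2, the sentences with wild prefix fall into finitely many classes under renaming of variables and propositional equivalence of matrices. The class of a sentence is computable, so a finite table decides both problems for these sentences.

Suppose $\sigma$ is infinite and $\Pi$ has a wild prefix. Then $\Pi$ contains $\forall\forall\exists$ or $\forall\exists\forall$. Replace the colours in Theorem 9 or Theorem 15 by atoms $S(x,\dots,x)$, using distinct predicates $S\ne T$. This is possible even if $S$ is distinguished, because every subset of the diagonal is transitive.

Finally, suppose $\Pi$ has infinitely many wild prefixes. Fix in each an occurrence of $\forall\forall\exists$ or $\forall\exists\forall$ as a subsequence, and call it the *core*. By the pigeonhole principle, there are a core, one of the four places around its letters, and a quantifier $\mathsf Q$ such that inserting $\mathsf Q^n$ at that place gives a member of $\Pi$ for every $n$.

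- If $\mathsf Q=\forall$ and the place precedes the core's $\exists$, then $\Pi\supseteq\forall^*\exists$.
- If $\mathsf Q=\forall$ and the place follows the core's $\exists$, then $\Pi\supseteq\forall\exists\forall^*$.
- If $\mathsf Q=\exists$ and the place precedes both of the core's universal quantifiers, then $\Pi$ includes $\exists^*\forall\forall\exists$ or $\exists^*\forall\exists\forall$.
- If $\mathsf Q=\exists$ and the place lies between them, then $\Pi\supseteq\forall\exists^*\forall$.
- If $\mathsf Q=\exists$ and the place follows both, then $\Pi\supseteq\forall\forall\exists^*$.

In each case Theorem 20 applies. ∎

## 6. Conclusions

We have determined which relational prefix classes remain decidable when some predicates are required to be transitive. For the two-variable and fluted fragments, the number of transitive relations decides the outcome. For prefix classes it does not: the Bernays–Schönfinkel–Ramsey and Ackermann classes tolerate arbitrarily many, and every other class, essentially finite additions aside, is undecidable with one. In particular, the Gödel class separates transitive relations from equivalence relations, since it remains decidable with one of the latter [4].

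Several questions lie outside these results. We have not considered function symbols, where the main case is Shelah's class, $\exists^*\forall\exists^*$ with equality and one unary function. The codings of Section 5 use both reflexive and irreflexive elements, so they do not classify the prefix classes of the pure theory of partial orders. Finally, we do not know whether the height bound in the first half of Corollary 16 can be lowered.
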